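\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\eps}{\varepsilon}

\title{Functional quantization rate and Malliavin derivative\\ of Wiener functionals, with an application to small balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a functional of a Gaussian noise with values in an arbitrary separable Banach space. We show that its quantization rate is governed by the random Gaussian measure generated by its Malliavin derivative. On a finite sum of Wiener chaoses, the quantization errors of $X$ and of this tangent measure are equivalent at every resolution, with dimension-free constants. For every Malliavin smooth $X$, they have the same exponent in the $\log N$ scale. No nondegeneracy, adaptedness or scaling property is assumed. In a Hilbert space, the rate can therefore be read from the eigenvalues of the Malliavin covariance operator. We then give a necessary and sufficient condition for the mean regularity bound of Luschgy and Pag\`es to be the true rate. Finally, we prove a nonlinear form of the Kuelbs--Li theorem: almost surely, the small ball exponent of the law of $X$ at the point $X(\omega)$ equals that of the tangent measure at $\omega$.
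\end{abstract}

\noindent\textit{AMS subject classifications.} 60E99, 60G15, 60H07, 94A34.

\noindent\textit{Key words.} Functional quantization, Malliavin calculus, Wiener chaos, small ball probability, metric entropy.

\section{Introduction}

This paper is about the functional quantization rate of non-Gaussian processes. We identify what determines its exponent for every smooth functional of a Gaussian noise, in every separable Banach space.

We begin with the definition. Let $(E,\|\cdot\|)$ be a separable Banach space, $r\in[1,\infty)$ and $X\in L^r_E(\P)$. A \emph{codebook} is a finite nonempty subset of $E$, and the $N$th quantization error of $X$, or of its law, is
\[
e_{N,r}(X):=\inf\bigl\{(\E\dist(X,\alpha)^r)^{1/r}:\ \alpha\subset E,\ \card(\alpha)\le N\bigr\}.
\]
In $\R^d$ its behavior is described by Zador's theorem (see \cite{GL}). For stochastic processes it typically decays like $(\log N)^{-a}$, and the first problem is to find the \emph{quantization exponent} $a$.

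For Gaussian vectors there is a general theory. In a Hilbert space, the rate is computed from the eigenvalues of the covariance operator \cite{LP02,LP04}. In a Banach space, it is tied to the small ball function \cite{DFMS,GLP}. By the theorem of Kuelbs and Li \cite{KL}, completed by Li and Linde \cite{LL}, that function is in turn tied to the metric entropy of the operator generating the measure. Mourtada \cite{Mou} has recently characterized Gaussian small ball probabilities without any regularity assumption.

Outside the Gaussian setting, two-sided results have been obtained class by class, notably for diffusions \cite{LP06,Der,CDMR} and for L\'evy processes \cite{AD}. For It\^o processes, an upper bound in the supremum norm was recently proved in \cite{HY}. The main general tool is the theorem of Luschgy and Pag\`es \cite{LP08}. If $\varphi$ is regularly varying at $0$ with positive index, it states that, in $E=L^p([0,T],dt)$ and for $p,r<\rho$,
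\begin{equation}\label{LP}
\|X_t-X_s\|_{L^\rho(\P)}\le\varphi(|t-s|)\quad\Longrightarrow\quad e_{N,r}(X)=O\bigl(\varphi(1/\log N)\bigr).
\end{equation}
These authors asked when this bound is the true rate, and pointed out the lack of a general lower bound. The Gaussian tools do not supply one. The covariance may predict a wrong exponent (see Section~\ref{hilbert}), and the small ball argument needs Anderson's inequality.

We show that the Gaussian theory does apply once it is used on the derivative. Let $X$ be a functional of a sequence $\omega=(\omega_j)$ of independent standard normal variables, or equivalently of a Brownian motion or a white noise. Let $DX(\omega):\ell^2\to E$ be its Malliavin derivative. The \emph{tangent measure} $\gamma_\omega$ is the centered Gaussian law of $DX(\omega)G'$, where $G'$ is an independent copy of the noise. Its mean quantization error is
\[
\tilde e_{N,r}(X):=\Bigl(\int e_{N,r}(\gamma_\omega)^r\,\P(d\omega)\Bigr)^{1/r}.
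\]
When $X$ belongs to the sum of the Wiener chaoses of order at most $k$, we prove that
\[
e_{N^C,r}(X)\le C\,\tilde e_{N,1}(X)\quad\text{and}\quad \tilde e_{N^C,r}(X)\le C\,e_{N,1}(X),\qquad N\ge2,
\]
where $C$ depends only on $k$ and $r$ (Theorem~\ref{chaos}). When $X$ is merely smooth in the Malliavin sense, we prove that
\[
e_{N,r}(X)=(\log N)^{-a+o(1)}\quad\Longleftrightarrow\quad\tilde e_{N,r}(X)=(\log N)^{-a+o(1)}
\]
(Theorem~\ref{smooth}). This covers, for instance, the solutions of stochastic differential equations whose coefficients have bounded derivatives of all orders, however degenerate, in $L^p$ or in the supremum norm. The $o(1)$ cannot be removed in general. It disappears at the mean regularity rate: if the hypothesis of \eqref{LP} also holds for the first five derivatives of $X$, then \eqref{LP} is exact for $X$ if and only if it is exact for the tangent measure (Theorem~\ref{converse}).

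The correspondence also holds path by path (Theorem~\ref{balls}). Combined with \cite{KL,LL}, it gives the following. Let $X$ be smooth, with law $\P_X$. For almost every $\omega$ at which the entropy numbers of $DX(\omega)$ behave like $n^{-a-1/2+o(1)}$, with $a=a(\omega)>0$,
\begin{equation}\label{NKL}
-\log\P_X\bigl(B(X(\omega),\eps)\bigr)=\eps^{-1/a+o(1)}\qquad\text{as }\eps\to0.
\end{equation}
For Gaussian measures, such randomly centered balls were studied in \cite{DL}.

The main new tool is a Fubini type inequality for quantization errors (Lemma~\ref{fubini}). It uses codebooks sampled from the source, a device which goes back to Shannon and was applied to Gaussian measures in \cite{DFMS}. We combine it with the rotation argument of Maurey and Pisier \cite{Pis} and with trigonometric interpolation. The plan of bounding the entropy of an image by that of the differential, first for polynomials and then for smooth maps by local approximation, is Yomdin's \cite{Yom}. His constants depend on the dimensions. The extension in \cite{LRT} allows an infinite-dimensional source but keeps a finite-dimensional target. Here both are infinite-dimensional, and no algebraic geometry is involved.

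Section~\ref{main} contains the two general quantization theorems. Section~\ref{appli} applies them to Hilbert spaces, to the converse of \eqref{LP}, and to Hermite processes and Skorokhod integrals. Section~\ref{small} deals with small balls.

\medskip\noindent\textsc{Notation.}
\begin{itemize}
\item $\Omega=\R^{\mathbb N}$ carries the standard Gaussian product measure. The letters $G,G',G'',G^1,G^2,\dots$ and $U$ denote independent variables with this law, and $G_\theta:=G\cos\theta+G'\sin\theta$. We write $\|Y\|_r$ for the norm of $L^r_E(\P)$. Balls are closed.

\item A \emph{polynomial} is an $E$-valued polynomial in finitely many coordinates. $\D^{m,r}(E)$ is the completion of the polynomials for the norm
\[
\|X\|_{m,r}:=\sum_{j=0}^m\bigl\|D^jX(G)[G^1,\dots,G^j]\bigr\|_r,
\]
and $X$ is \emph{smooth} if it lies in $\D^\infty(E):=\bigcap_{m,r}\D^{m,r}(E)$. These are the usual Malliavin--Sobolev spaces (see \cite{Maas,Nua}). We set $\dot X:=DX(G)G'$.

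\item $\mathcal P_k(E)$ is the closure in $L^1_E$ of the polynomials of degree at most $k$. On this space all the $L^r$-norms are equivalent, with constants independent of $E$ (see \cite[Section 3.2]{dlPG}).

\item We count bits: $q_n(Y)=q_{n,r}(Y):=e_{2^n,r}(Y)$. The conditional error $q_n(Y\,|\,\xi)$ is the $L^r$-norm of the $q_n$-error of the conditional law of $Y$ given $\xi$. Thus
\[
\tau_n(X)=\tau_{n,r}(X):=q_n(\dot X\,|\,G)=\tilde e_{2^n,r}(X).
\]

\item $C$ is a positive integer whose value may change at each occurrence. $a_n\approx b_n$ means that $a_n/b_n$ is eventually bounded away from $0$ and $\infty$.
\end{itemize}

\section{Malliavin derivative and quantization error rate: two-sided bounds}\label{main}

In this section we compare $q_n(X)$ with $\tau_n(X)$. The error $q_n(Y\,|\,\xi)$ is homogeneous in $Y$ and does not change if a function of $\xi$ is added to $Y$. Adding codebooks, or letting them depend on more variables, gives
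\begin{equation}\label{sub}
q_{n+n'}(Y+Y'\,|\,\xi)\le q_n(Y\,|\,\xi)+q_{n'}(Y'\,|\,\xi),\qquad q_n(Y\,|\,\xi,\zeta)\le q_n(Y\,|\,\xi)\le\|Y\|_r.
\end{equation}
In particular $q_n(\cdot\,|\,\xi)$ is $1$-Lipschitz on $L^r_E$. Our first lemma is a converse to the monotonicity under conditioning.

\begin{lemma}[Fubini inequality]\label{fubini}
Let $s>r$, let $\xi_1,\dots,\xi_K$ be independent and let $Y=f(\xi_1,\dots,\xi_K)\in L^s_E$. Write $\xi_{(i)}:=(\xi_j)_{j\ne i}$. For all integers $n,l\ge0$,
\[
q_{K(n+l)}(Y)\le2\sum_{i=1}^Kq_n(Y\,|\,\xi_{(i)})+K\,2^{-l(1/r-1/s)}\|Y\|_s.
\]
\end{lemma}

\begin{proof}
It suffices to prove that, for $Y=f(\xi,\zeta)$ with $\xi$ and $\zeta$ independent,
\begin{equation}\label{two}
q_{n+l+n'}(Y)\le2q_n(Y\,|\,\zeta)+q_{n'}(Y\,|\,\xi)+2^{-l(1/r-1/s)}\|Y\|_s.
\end{equation}
The lemma then follows by taking $\xi=\xi_1$ and using induction on $K$ conditionally on $\xi_1$.

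Choose nearly optimal codebooks $\alpha(\zeta)$ of size at most $2^n$ for $Y$ given $\zeta$, and $\alpha'(\xi)$ of size at most $2^{n'}$ for $Y$ given $\xi$. Taking their points in a countable dense set makes this choice measurable. Let $M=2^{n+l}$, let $\xi^0=\xi$, and let $\xi^1,\dots,\xi^{M-1}$ be independent copies of $\xi$, independent of $(\xi,\zeta)$.

Split $\{0,\dots,M-1\}$ into classes according to the point of $\alpha(\zeta)$ nearest to $f(\xi^i,\zeta)$, with a fixed rule for ties. Let $\pi(i,\cdot)$ be the uniform law on the other members of the class of $i$, or $\delta_i$ if $i$ is alone in its class. The matrix $\pi$ is symmetric, hence doubly stochastic. Draw $I$ according to $\pi(0,\cdot)$. By exchangeability, for every measurable $g\ge0$,
\[
\E\,g(\xi^I,\zeta)=\frac1M\,\E\sum_{i,j}\pi(i,j)\,g(\xi^j,\zeta)=\E\,g(\xi,\zeta).
\]
So $(\xi^I,\zeta)$ has the law of $(\xi,\zeta)$. At most $2^n$ indices are alone, so exchangeability also gives $\P(I=0)\le2^{-l}$.

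The codebook $\Gamma:=\{0\}\cup\bigcup_{i\ge1}\alpha'(\xi^i)$ has at most $2^{n+l+n'}$ points and is independent of $Y$. Put $Y'=f(\xi^I,\zeta)$. Since $Y$ and $Y'$ have the same nearest point in $\alpha(\zeta)$,
\[
\dist(Y,\Gamma)\le\dist(Y,\alpha(\zeta))+\dist(Y',\alpha(\zeta))+\dist(Y',\alpha'(\xi^I))+\|Y\|\mathbf 1_{\{I=0\}}.
\]
Taking $L^r$-norms, with H\"older's inequality for the last term, gives \eqref{two}.
\end{proof}

The next lemma collects known Gaussian estimates in the form we need. The argument for (b) is that of \cite{KL}. The classical inequalities used in the proof can be found in \cite{Bog}.

\begin{lemma}\label{gauss}
Let $Z$ be a centered Gaussian vector in $E$, let $\psi(\eps):=-\log\P(\|Z\|\le\eps)$ and let $n\ge1$. The constants below depend only on $r$.
\begin{itemize}
\item[\rm(a)] If $N$ balls of radius $\eps$ carry at least half of the law of $Z$, then $\psi(\eps)\le\log(2N)$. Moreover, $\|Z\|_r\le C4^nq_{n,1}(Z)$.
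\item[\rm(b)] If $\psi(\eps)\le n$, then $q_{8n,r}(Z)\le3\eps+Ce^{-n/(2r)}\|Z\|_1$.
\item[\rm(c)] $q_{Cn,r}(Z)\le Cq_{n,1}(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first claim follows from Anderson's inequality. Let $\sigma^2$ be the supremum of $\E f(Z)^2$ over the unit ball of $E^*$. Then $1/(2N)\le\P(\|Z\|\le\eps)\le\eps/\sigma$. Since $\operatorname{Var}\|Z\|\le\sigma^2$, Chebyshev's inequality gives $\|Z\|_1\le\eps+\sqrt{2N}\sigma\le4N^{3/2}\eps$. This applies with $N=2^n$ and any $\eps>2q_{n,1}(Z)$, and Gaussian moments are equivalent.

(b) Let $\mathcal K$ be the centered ball of radius $\sqrt{8n}$ in the Cameron--Martin space. By the isoperimetric inequality, $\P(\dist(Z,\mathcal K)>\eps)\le e^{-n}$. By the Cameron--Martin formula, each ball of radius $\eps$ centered in $\mathcal K$ has mass at least $e^{-4n}e^{-n}$. Hence $\mathcal K$ has a $2\eps$-net with at most $e^{5n}\le2^{8n}-1$ points. Use this net together with $0$ as a codebook.

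(c) Apply (b) with $\eps>2q_{n,1}(Z)$ and with $\lceil4r\rceil n$ in place of $n$, and use (a).
\end{proof}

\subsection{Wiener chaos}

\begin{theorem}\label{chaos}
Let $k\ge1$ and $r\ge1$. There is a constant $C=C(k,r)$ such that, for every separable Banach space $E$, every $X\in\mathcal P_k(E)$ and every $n\ge1$,
\[
q_{Cn,r}(X)\le C\,\tau_{n,1}(X)\qquad\text{and}\qquad\tau_{Cn,r}(X)\le C\,q_{n,1}(X).
\]
\end{theorem}

\begin{proof}
Set $\kappa=2k+1$. A vector-valued trigonometric polynomial $u$ of degree at most $k$ is recovered from its values at any $\kappa$ distinct nodes of the circle by Lagrange's formula
\begin{equation}\label{lag}
u(\theta)=\sum_{j=1}^\kappa u(\theta_j)\prod_{i\ne j}\frac{\sin((\theta-\theta_i)/2)}{\sin((\theta_j-\theta_i)/2)}.
\end{equation}
With $\theta_j=2\pi j/\kappa$, this provides real numbers $a_j,b_j$, depending only on $k$, such that
\begin{equation}\label{quad}
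u'(0)=\sum_ja_ju(\theta_j),\qquad u(\pi/2)-u(0)=\sum_jb_ju'(\theta_j).
\end{equation}

\textit{Step 1 (Comparison of $X$ and $\dot X$).} Let $X$ be a polynomial and take $u(\theta)=X(G_\theta)$. By rotation invariance, $u(\theta)$ has the law of $X$ and $u'(\theta)$ has the law of $\dot X$. The first identity in \eqref{quad} gives $\|\dot X\|_r\le C\|X\|_r$. Thus $\dot X$ depends continuously on $X\in\mathcal P_k(E)$, and it is enough to consider polynomials. By \eqref{quad} and \eqref{sub},
\begin{gather}
\tau_{\kappa n}(X)\le q_{\kappa n}(\dot X)\le Cq_n(X),\label{low}\\
q_{\kappa n}(X)=q_{\kappa n}\bigl(X(G')-X(G)\,|\,G\bigr)\le q_{\kappa n}\bigl(X(G')-X(G)\bigr)\le Cq_n(\dot X).\label{red}
\end{gather}

\textit{Step 2 (Induction on the degree).} We prove that
\begin{equation}\label{up}
q_{Cn}(X)\le C\tau_n(X).
\end{equation}
This is trivial for constants. Assume it in degree $k-1$. For a fixed value of $G'$, $\dot X$ is a polynomial of degree at most $k-1$ in $G$. Therefore
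\[
q_{C\kappa n}(\dot X\,|\,G')\le Cq_{\kappa n}\bigl(D^2X(G)[G',G'']\,\big|\,G,G'\bigr).
\]
The first identity in \eqref{quad}, applied to $u(\theta)=DX(G_\theta)G''$, reads
\[
D^2X(G)[G',G'']=\sum_ja_j\,DX(G_{\theta_j})G''.
\]
Given $(G,G')$, the vector $DX(G_{\theta_j})G''$ has law $\gamma_{G_{\theta_j}}$, and $G_{\theta_j}$ is distributed as $G$. It follows that $q_{Cn}(\dot X\,|\,G')\le C\tau_n(X)$.

We also have $q_n(\dot X\,|\,G)=\tau_n(X)$. Lemma~\ref{fubini}, with $K=2$, $s=2r$ and $l=\lceil4r\rceil n$, now yields
\[
q_{Cn}(\dot X)\le C\tau_n(X)+2\cdot4^{-n}\|\dot X\|_{2r}.
\]
By the equivalence of moments and by Lemma~\ref{gauss}(a) applied to each $\gamma_\omega$, we have $\|\dot X\|_{2r}\le C\|\dot X\|_r\le C4^n\tau_n(X)$. Together with \eqref{red}, this proves \eqref{up}.

\textit{Step 3 (Change of moment).} By Lemma~\ref{gauss}(c) and Markov's inequality, $q_{Cn,r}(\gamma_\omega)\le C\tau_{n,1}(X)$ with probability at least $1/2$. Lemma~\ref{remez} below then gives $\tau_{Cn,r}(X)\le C\tau_{n,1}(X)$. Combining this with \eqref{up}, and with \eqref{low} for $r=1$, we obtain the theorem.
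\end{proof}

\begin{lemma}\label{remez}
Let $X\in\mathcal P_k(E)$ and $\eps,\eta>0$. If $q_n(\gamma_\omega)\le\eps$ with probability at least $\eta$, then
\[
\tau_{(2k+1)n}(X)\le C\eta^{-4k}\eps,\qquad C=C(k,r).
\]
\end{lemma}

\begin{proof}
By approximation, after replacing $(\eps,\eta)$ by $(2\eps,\eta/2)$, we may assume that $X$ is a polynomial. Let $A=\{\omega:q_n(\gamma_\omega)\le\eps\}$ and $s=2kr$. Write $Q_\theta f(\omega)=\E f(\omega\cos\theta+G'\sin\theta)$, and let $\Theta$ be the interval of all $\theta\in[0,\pi/2]$ such that $\cos^2\theta\le1/(2+2s)$. Borell's reverse hypercontractive inequality \cite{Bor} states that, for $f\ge0$ and $\theta\in\Theta$,
\[
\bigl(\E(Q_\theta f)^{-s}\bigr)^{-1/s}\ge\bigl(\E f^{1/2}\bigr)^2.
\]
Let $y(\omega)$ be the average of $Q_\theta\mathbf 1_A(\omega)$ over $\theta\in\Theta$. By Jensen's inequality, $\E\,y^{-s}\le\eta^{-2s}$.

Fix $\omega$. By Fubini's theorem there is an $\omega'$ such that $\omega\cos\theta+\omega'\sin\theta\in A$ for a proportion at least $y(\omega)$ of the angles in $\Theta$. Among these angles we can pick $2k+1$ whose mutual distances are at least $y(\omega)/C$. Formula \eqref{lag} at $\theta=0$ gives
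\[
DX(\omega)=\sum_{j=1}^{2k+1}c_j\,DX(\omega^j),\qquad\omega^j\in A,\quad|c_j|\le Cy(\omega)^{-2k}.
\]
By \eqref{sub}, $q_{(2k+1)n}(\gamma_\omega)\le Cy(\omega)^{-2k}\eps$. It remains to take the $L^r$-norm.
\end{proof}

\subsection{Smooth functionals}

\begin{theorem}\label{smooth}
Let $E$ be a separable Banach space, $X\in\D^\infty(E)$ and $r\ge1$. For all $\delta,A>0$ and all large enough $n$,
\[
q_{\lfloor n^{1+\delta}\rfloor}(X)\le n^\delta\tau_n(X)+n^{-A},\qquad\tau_{\lfloor n^{1+\delta}\rfloor}(X)\le n^\delta q_n(X)+n^{-A}.
\]
Consequently, in $[0,\infty]$,
\[
\liminf_{N\to\infty}\frac{-\log e_{N,r}(X)}{\log\log N}=\liminf_{N\to\infty}\frac{-\log\tilde e_{N,r}(X)}{\log\log N},
\]
and the same holds with $\limsup$.
\end{theorem}

We shall write the noise as a sum of many small independent pieces. As a function of any one piece, $X$ is almost a polynomial.

\begin{lemma}\label{taylor}
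Let $m\ge2$, $b\in(0,1]$ and $V:=\sqrt{1-b^2}\,U+bG$. Every $X\in\D^{m,r}(E)$ admits a decomposition, linear in $X$,
\begin{equation}\label{dec}
X(V)=P_U(G)+R,\qquad b\,DX(V)G'=DP_U(G)G'+R',
\end{equation}
where $P_u\in\mathcal P_{m-1}(E)$ for almost every $u$, and
\[
\|R\|_r+\|R'\|_r\le C_mb^m\|X\|_{m,r}.
\]
\end{lemma}

\begin{proof}
First let $X$ be a polynomial. For fixed $U$, expand $X(V)$ in Hermite polynomials of $G$, and let $P_U$ be the sum of the terms of order less than $m$. The derivatives $D_G^jR$, $0\le j<m$, are then centered in $G$, and $R'=D_GR[G']$. In any Banach space, the Maurey--Pisier inequality \cite{Pis} states that $\|f(G)-\E f(G)\|_r\le\frac\pi2\|Df(G)G'\|_r$. Applying it $m$ times, conditionally on the other variables, we get
\[
\|R\|_r\le\tfrac\pi2\|R'\|_r\le(\tfrac\pi2)^m\bigl\|D^m_GR[G^1,\dots,G^m]\bigr\|_r=(\tfrac{\pi b}2)^m\bigl\|D^mX(V)[G^1,\dots,G^m]\bigr\|_r.
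\]
The decomposition extends to $\D^{m,r}(E)$ by continuity.
\end{proof}

\begin{proposition}\label{basic}
Let $m\ge2$, $s>r$ and $X\in\D^{m,r}(E)\cap L^s_E$. Let $K,n\ge1$ be integers. Take $b=K^{-1/2}$ in \eqref{dec} and set $w_n:=q_n(R)+q_n(R')$. Then $w_n\le CK^{-m/2}\|X\|_{m,r}$ and
\begin{align}
\tau_{Cn}(X)&\le C\sqrt K\,\bigl(q_n(X)+w_n\bigr),\label{B1}\\
q_{CKn}(X)&\le C\sqrt K\,\tau_n(X)+CKw_n+K2^{-n}\|X\|_s,\label{B2}
\end{align}
where $C=C(m,r,s)$.
\end{proposition}

\begin{proof}
The bound on $w_n$ follows from Lemma~\ref{taylor}. Put
\[
\bar q_j:=q_j(P_U(G)\,|\,U),\qquad\bar\tau_j:=q_j(DP_U(G)G'\,|\,U,G).
\]
Applying Theorem~\ref{chaos} to each $P_u$ and integrating in $u$ gives $\bar q_{Cj}\le C\bar\tau_j$ and $\bar\tau_{Cj}\le C\bar q_j$. Note also that $\tau_j(X)=q_j(DX(V)G'\,|\,U,G)$. By \eqref{dec} and \eqref{sub},
\[
b\,\tau_{2Cn+n}(X)\le\bar\tau_{2Cn}+w_n\le C\bar q_{2n}+w_n\le C\bigl(q_n(X)+w_n\bigr),
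\]
which is \eqref{B1}. In the same way,
\[
q_{2Cn+n}(X(V)\,|\,U)\le\bar q_{2Cn}+w_n\le C\bar\tau_{2n}+w_n\le C\bigl(b\,\tau_n(X)+w_n\bigr).
\]
Now $Y=X(bG^1+\dots+bG^K)$ has the law of $X$. Its conditional error given all the $G^i$ but one equals that of $X(V)$ given $U$. Lemma~\ref{fubini}, with $l=\lceil(1/r-1/s)^{-1}\rceil n$, gives \eqref{B2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Apply Proposition~\ref{basic} with $K=\lceil n^{\delta/2}\rceil$ and with $m$ so large that $\delta(m-2)/4>A$. The equalities of exponents follow, since both sequences are nonincreasing and $\delta,A$ are arbitrary.
\end{proof}

\noindent\textsc{Remarks.} \textit{On the form of Theorem~\ref{smooth}.} Let $a>0$, $r=2$ and
\[
X(\omega)=\bigl(j^{-a-1/2}k_j^{-1}\sin(k_j\omega_j)\bigr)_{j\ge1}\in\ell^2,\qquad k_j\ge1.
\]
The tangent measure has eigenvalues $j^{-2a-1}\cos^2(k_j\omega_j)$, so $\tau_n(X)\approx n^{-a}$ by \eqref{water} below. If $k_j=\log(j+2)$, then $X$ is smooth, and coordinatewise quantization gives $q_n(X)=O(n^{-a}/\log n)$. So Theorem~\ref{chaos} does not extend to $\D^\infty(E)$. If $k_j=j^{a/m}$, then $X\in\bigcap_r\D^{m,r}(\ell^2)$ and $q_n(X)=O(n^{-a-a/m})$. So no finite order of smoothness suffices in Theorem~\ref{smooth}.

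\textit{On subordination.} If $X=F(S,G)$ also depends on an independent variable $S$, such as a subordinator, then $q_n(X)\ge q_n(X\,|\,S)$. Inequality \eqref{B1}, applied conditionally on $S$, thus gives lower bounds for functionals of a subordinated Brownian motion. We do not claim a matching upper bound in the presence of jumps.

\section{Applications and examples}\label{appli}

\subsection{Hilbert spaces}\label{hilbert}

Let $E$ be a Hilbert space. Let $\lambda_1(\omega)\ge\lambda_2(\omega)\ge\cdots$ be the eigenvalues of the Malliavin covariance operator $DX(\omega)DX(\omega)^*$, and let $\bar\lambda_j:=\E\lambda_j$.

\begin{corollary}
{\rm(a)} If $X$ is smooth and $\bar\lambda_n=n^{-2a-1+o(1)}$ with $a>0$, then $e_{N,2}(X)=(\log N)^{-a+o(1)}$.

{\rm(b)} If $X\in\mathcal P_k(E)$ and $\bar\lambda_n\approx\Lambda(n)$, where $\Lambda$ is regularly varying at infinity with index less than $-1$, then
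\[
\forall\,r\ge1\qquad e_{N,r}(X)\approx\bigl(\log N\cdot\Lambda(\log N)\bigr)^{1/2}.
\]
\end{corollary}

\begin{proof}
Both claims follow from Theorems~\ref{chaos} and~\ref{smooth} once we know that, for every $A>0$,
\begin{equation}\label{water}
\tau_{n,2}(X)^2\ge\frac14\sum_{j>n}\bar\lambda_j,\qquad\tau_{C_An,2}(X)^2\le C\sum_{j\ge1}\bar\lambda_j\min(1,j/n)^{2A}.
\end{equation}
These are integrated forms of standard Gaussian bounds (see \cite{LP02,LP04}). The Shannon--Kolmogorov bound states that $q_{n,2}(\gamma_\omega)^2\ge\sum_j\min(\lambda_j,\vartheta)$, where $\frac12\sum_j\log_+(\lambda_j/\vartheta)=n\log2$. At most $n$ eigenvalues exceed $4\vartheta$, which gives the first inequality. For the second, quantize the $j$th Karhunen--Lo\`eve coordinate, $j\le n$, with $N_j=\lceil(n/j)^A\rceil$ points. Its squared error is at most $C\lambda_j/N_j^2$, and $\prod_jN_j\le2^ne^{An}$.
\end{proof}

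The covariance of $X$ cannot replace the Malliavin covariance. Let $g_i$ be independent standard normal vectors in $\R^{2^i}$, and let
\[
X=\bigl(2^{-i(1+a)}(g_ig_i^*-I)\bigr)_{i\ge1},
\]
with the Hilbert--Schmidt norm on each block. The $i$th block contributes $2^i$ Malliavin eigenvalues of order $4^{-i(1+a)}|g_i|^2$. Hence $\bar\lambda_n\approx n^{-2a-1}$, and the rate is $(\log N)^{-a}$. The covariance eigenvalues are of order $n^{-a-1}$, so the Gaussian vector with the same covariance has rate $(\log N)^{-a/2}$.

\subsection{When mean regularity gives the true rate}

Let $\rho>1$, $p,r\in[1,\rho)$ and $E=L^p([0,T],dt)$. Let $\varphi$ be nondecreasing and regularly varying at $0$ with index $H\in(0,1]$. We consider real processes satisfying
\[
(L^m_{\varphi,\rho})\qquad X_t\in\D^{m,\rho}(\R)\quad\text{and}\quad\|X_t-X_s\|_{m,\rho}\le\varphi(|t-s|),\qquad s,t\in[0,T].
\]
Approximation by step processes shows that then $X\in\D^{m,\rho}(E)$.

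For $m=0$ this is the assumption of \cite[Theorem 1]{LP08}, whose conclusion is $q_n(X)\le C\varphi(1/n)$. The proof given there uses $X$ only through moment bounds for its Haar coefficients. Hence $C$ depends only on $\varphi,T,p,r,\rho$ and a bound on $\|X_0\|_\rho$. For $m\ge1$ that theorem also applies to $\dot X$, so $\tau_n(X)=O(\varphi(1/n))$ as well.

\begin{theorem}\label{converse}
Under $(L^5_{\varphi,\rho})$,
\[
e_{N,r}(X)\approx\varphi(1/\log N)\quad\Longleftrightarrow\quad\tilde e_{N,r}(X)\approx\varphi(1/\log N).
\]
The implication from right to left holds under $(L^2_{\varphi,\rho})$.
\end{theorem}

\begin{proof}
By Lemma~\ref{taylor} applied to $X_t-X_s$ and to $X_0$, the processes $R/(C_mb^m)$ and $R'/(C_mb^m)$ satisfy $(L^0_{\varphi,\rho})$, and their initial values are bounded in $L^\rho$ uniformly in $b$. Hence $w_n\le CK^{-m/2}\varphi(1/n)$. Here and below, the constants $C$ and $c>0$ do not depend on $K$.

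Suppose that $m=2$ and $\tau_n(X)\approx\varphi(1/n)$. By \eqref{B1}, for large $n$,
\[
c\,\varphi(1/n)\le C\sqrt K\,q_n(X)+CK^{-1/2}\varphi(1/n).
\]
Suppose that $m=5$ and $q_n(X)\approx\varphi(1/n)$. By \eqref{B2} and regular variation, for fixed $K$ and large $n$,
\[
c\,K^{-H}\varphi(1/n)\le C\sqrt K\,\tau_n(X)+CK^{-3/2}\varphi(1/n).
\]
In both cases a large fixed $K$ gives the required lower bound.
\end{proof}

The Gaussian condition can often be checked locally in time. Let the noise be a two-sided Brownian motion $W$, identified with $\omega$ through an orthonormal basis of $L^2(\R)$. Set
\[
v(t,h):=\Bigl(\int_t^{t+h}|D_x(X_{t+h}-X_t)|^2\,dx\Bigr)^{1/2}.
\]
This measures the sensitivity of an increment to the noise on its own time interval.

\begin{proposition}\label{crit}
Assume $(L^2_{\varphi,\rho})$, and assume that $\int_0^{T-h}\E\,v(t,h)\,dt\ge c\,\varphi(h)$ for some $c>0$ and all small $h$. Then $e_{N,r}(X)\approx\varphi(1/\log N)$ for all $p,r\in[1,\rho)$.
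\end{proposition}

\begin{proof}
By Theorem~\ref{converse}, it suffices to bound $\tau_n(X)$ from below when $p=r=1$. Let $h=T/(M+1)$ for an integer $M$, let $Y=\dot X$, and write $\Delta_tY=Y_{t+h}-Y_t$. Then $\Delta_tY=\int D_x(X_{t+h}-X_t)\,dW'_x$, where $W'$ is an independent copy of $W$. Let $\epsilon_t\in\{-1,0,1\}$ be the sign of the part of this integral over $[t,t+h]$. Given $W$, the signs attached to disjoint intervals are independent and symmetric, and
\[
\E(\epsilon_t\Delta_tY\,|\,W)=\sqrt{2/\pi}\;v(t,h).
\]

Let $\widehat Y$ be a quantization of $Y$ by a codebook of size $2^n$ depending on $W$. Let $[\,\cdot\,]$ denote truncation at $\pm L\varphi(h)$. Then
\[
\epsilon_t\Delta_tY\le\epsilon_t[\Delta_t\widehat Y]+|\Delta_t(Y-\widehat Y)|+(|\Delta_tY|-L\varphi(h))_+.
\]
The last term has mean at most $L^{1-\rho}\varphi(h)$. For fixed $t\in[0,h]$, the sub-Gaussian maximal inequality for $2^n$ vectors gives
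\[
\E\sum_{j=0}^{M-1}\epsilon_{t+jh}[\Delta_{t+jh}\widehat Y]\le L\varphi(h)\sqrt{2Mn}.
\]
Integrating in time and optimizing the codebook, we obtain
\[
c\sqrt{2/\pi}\,\varphi(h)\le T\bigl(L\sqrt{2n/M}+L^{1-\rho}\bigr)\varphi(h)+2\tau_n(X).
\]
Choose $L$ large, and then take for $M$ a large fixed multiple of $n$.
\end{proof}

\noindent\textit{Hermite processes.} Let $H\in(1/2,1)$, and let $X_t$ be the multiple Wiener integral of order $k$ with kernel $\int_0^t\prod_{i\le k}(s-x_i)_+^{-1/2-(1-H)/k}\,ds$. By scaling and translation, $\|X_t-X_s\|_{2,\rho}$ is a constant multiple of $|t-s|^H$, and $\E\,v(t,h)=ch^H$ with $c>0$. Hence $e_{N,r}(X)\approx(\log N)^{-H}$ for all $p,r\ge1$.

\medskip\noindent\textit{Skorokhod integrals.} Let $X_t=\int_0^t\sigma_s\,\delta W_s$, where $\sup_s\|\sigma_s\|_{3,\rho}<\infty$ for some $\rho\ge2$ and $\int_0^T\E|\sigma_s|\,ds>0$. The integrand need not be adapted. The continuity of the divergence operator \cite[Proposition 1.5.7]{Nua} gives $(L^2_{\varphi,\rho})$ with $\varphi(h)=C\sqrt h$. For $x\in[t,t+h]$,
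\[
D_x(X_{t+h}-X_t)=\sigma_x+\int_t^{t+h}D_x\sigma_s\,\delta W_s.
\]
The second moment of the last integral, integrated in $x$ and $t$, is at most
\[
h\iint_{|x-s|\le h}\|D_x\sigma_s\|_{1,2}^2\,dx\,ds=o(h).
\]
Therefore $\int_0^{T-h}\E\,v(t,h)\,dt\ge\sqrt h\,\bigl(\int_0^T\E|\sigma_s|\,ds-o(1)\bigr)$. By Proposition~\ref{crit}, $e_{N,r}(X)\approx(\log N)^{-1/2}$ for all $p,r\in[1,\rho)$.

\section{A small ball exponent for general smooth functionals}\label{small}

We now prove a pathwise version of Theorem~\ref{smooth}. Set
\[
\Phi_\omega(\eps):=-\log\P_X\bigl(B(X(\omega),\eps)\bigr),\qquad\Psi_\omega(\eps):=-\log\gamma_\omega\bigl(B(0,\eps)\bigr).
\]

\begin{theorem}\label{balls}
Let $E$ be a separable Banach space and $X\in\D^\infty(E)$. For almost every $\omega$,
\[
\limsup_{\eps\to0}\frac{\log(1+\Phi_\omega(\eps))}{\log(1/\eps)}=\limsup_{\eps\to0}\frac{\log(1+\Psi_\omega(\eps))}{\log(1/\eps)},
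\]
and the same holds with $\liminf$.
\end{theorem}

\noindent\textsc{Remark.} The $n$th entropy number of an operator is the smallest radius for which the image of the unit ball is covered by $2^{n-1}$ balls. By \cite{KL,LL}, if those of $DX(\omega)$ are $n^{-a-1/2+o(1)}$ with $a>0$, then $\Psi_\omega(\eps)=\eps^{-1/a+o(1)}$. So Theorem~\ref{balls} implies \eqref{NKL}. The exponent may depend on $\omega$, which is why the proof requires a localization.

\begin{proof}[Proof of Theorem~\ref{balls}]
Throughout the proof $r=1$. Fix $\beta>0$, $\delta\in(0,1/4)$ and an integer $m\ge1/\delta$. For small $\eps$ set
\[
n=\lceil\eps^{-\beta}\rceil,\qquad b=\eps^\delta,\qquad\eta=b^{1/(4m+1)},\qquad\kappa=2m-1.
\]
Constants may depend on $X,\beta,\delta,m$, but not on $\eps$. We shall prove that
\begin{align}
\P\bigl(\Phi(\eps)\le n,\ \Psi(Cb^{-4}\eps)>Cb^{-4}n\bigr)&\le C\eta,\label{S1}\\
\P\bigl(\Psi(\eps)\le n,\ \Phi(Cb^{-4}\eps)>Cb^{-4}n\bigr)&\le C\eta.\label{S2}
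\end{align}
These bounds are summable along $\eps=2^{-i}$, and $\Phi,\Psi$ are monotone. By the Borel--Cantelli lemma, almost surely, if the upper (or lower) exponent of one of the two functions is less than $\beta$, then that of the other is at most $(\beta+4\delta)/(1-4\delta)$. Letting $\beta$ and $\delta$ range over the rationals gives the theorem.

We evaluate $\Phi$ and $\Psi$ at the point $V$ of Lemma~\ref{taylor}. In \eqref{dec} we have $\|R\|_1+\|R'\|_1\le Cb^m\le C\eps$.

\medskip\textit{Step 1 (Proof of \eqref{S1}).} Let $\alpha$ be a maximal family of points, at mutual distances greater than $2\eps$, whose $\eps$-balls have $\P_X$-mass at least $e^{-n}$. Then $\card(\alpha)\le e^n$, and $\dist(X(V),\alpha)\le2\eps$ on the event $\mathcal B:=\{\Phi_V(\eps)\le n\}$. Let $M=\lceil1/\eta\rceil$ and
\[
J:=\bigl\{j\in\mathbb Z/M\mathbb Z:\ \dist\bigl(P_U(G_{2\pi j/M}),\alpha\bigr)\le3\eps/\eta\bigr\}.
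\]
The law of $J$ is invariant under shifts, so $\P(0\in J,\ \card(J)<\kappa)\le\kappa/M$. Moreover, $\|R\|+\|R'\|\le\eps/\eta$ except with probability $C\eta$, and on $\mathcal B$ this inequality forces $0\in J$.

If $\card(J)\ge\kappa$, differentiate \eqref{lag} at $0$, using $\kappa$ nodes from $J$. This expresses $DP_U(G)G'$ as a combination of the corresponding vectors $P_U(G_{2\pi j/M})$. The coefficients depend only on the nodes and are bounded by $CM^{\kappa-1}$. By \eqref{dec}, there is thus a deterministic set $\alpha'$, with at most $(Me^n)^\kappa\le e^{Cn}$ points, such that
\[
\P\bigl(\mathcal B\cap\{\dist(DX(V)G',\alpha')>Cb^{-1}\eta^{-\kappa}\eps\}\bigr)\le C\eta.
\]
Since $G'$ is independent of $V$ and $\eta^{-\kappa}\le b^{-1}$, Markov's inequality shows that on $\mathcal B$, except with probability $C\eta$, the balls of radius $Cb^{-2}\eps$ centered in $\alpha'$ carry half of $\gamma_V$. Lemma~\ref{gauss}(a) then gives $\Psi_V(Cb^{-2}\eps)\le Cn$, and \eqref{S1} follows.

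\medskip\textit{Step 2 (Spreading the bound on the tangent measure).} Let $\mathcal A:=\{\Psi_V(\eps)\le n\}$. By Lemma~\ref{gauss}(b), $\E[\mathbf 1_{\mathcal A}\,q_{8n}(\gamma_V)]\le C\eps$. Let $\tilde\gamma$ be the tangent measure of $P_U$ at $G$. By \eqref{dec}, for every $j$,
\begin{equation}\label{close}
\E\,|q_j(\tilde\gamma)-b\,q_j(\gamma_V)|\le\|R'\|_1\le C\eps.
\end{equation}
So the event $\mathcal C:=\{q_{8n}(\tilde\gamma)\le\eps/\eta\}$ satisfies $\P(\mathcal A\setminus\mathcal C)\le C\eta$. Let
\[
\mathcal U:=\{u:\P(\mathcal C\,|\,U=u)\ge\eta\},\qquad\chi(V):=\P(U\in\mathcal U\,|\,V).
\]
Since $\P(\mathcal C\cap\{U\notin\mathcal U\})\le\eta$, we get
\begin{equation}\label{cover}
\P\bigl(\mathcal A\cap\{\chi(V)<1/2\}\bigr)\le2\,\P\bigl(\mathcal A\cap\{U\notin\mathcal U\}\bigr)\le C\eta.
\end{equation}
For $u\in\mathcal U$, Lemma~\ref{remez} gives $\tau_{8\kappa n}(P_u)\le C\eta^{-4m}\eps$. Using \eqref{close} again,
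\begin{equation}\label{spread}
\E\bigl[\chi(V)\,q_{8\kappa n}(\gamma_V)\bigr]=\E\bigl[\mathbf 1_{\mathcal U}(U)\,q_{8\kappa n}(\gamma_V)\bigr]\le Cb^{-1}\eta^{-4m}\eps=Cb^{-2}\eta\eps.
\end{equation}

\textit{Step 3 (Smooth cut-off and proof of \eqref{S2}).} We have $\chi(\omega)=\P(\sqrt{1-b^2}\,\omega+bG\in\mathcal U)$. By Gaussian integration by parts and Bessel's inequality, $\chi$ is smooth and the Hilbert--Schmidt norm of $D^j\chi$ is at most $\sqrt{j!}\,b^{-j}$. Fix a smooth function $f:\R\to[0,1]$ which vanishes on $(-\infty,1/4]$ and equals $1$ on $[1/2,\infty)$. Put
\[
\widetilde X:=f(\chi)\,X.
\]
By the Leibniz rule, $\widetilde X\in\D^\infty(E)$ and $\|\widetilde X\|_{m+4,1}\le Cb^{-m-4}$. Moreover,
\[
D\widetilde X(\omega)G'=f(\chi(\omega))\,DX(\omega)G'+\langle D(f\circ\chi)(\omega),G'\rangle\,X(\omega).
\]
For fixed $\omega$, the last term is a one-dimensional Gaussian vector, whose $q_n$-error is at most $C2^{-n}b^{-1}\|X(\omega)\|$. Since $f(\chi)\le4\chi$, inequality \eqref{spread} gives $\tau_{(8\kappa+1)n}(\widetilde X)\le Cb^{-2}\eta\eps$.

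Apply \eqref{B2} to $\widetilde X$, with $s=2$, $K=\lceil b^{-4}\rceil$, and $m+4$ in place of $m$. This gives
\[
q_{CKn}(\widetilde X)\le Cb^{-4}\eta\eps+CK^{1-(m+4)/2}b^{-m-4}+CK2^{-n}\le Cb^{-4}\eta\eps,
\]
because the middle term is at most $Cb^m\le C\eps$. Now $\widetilde X=X$ on $\{\chi\ge1/2\}$. By \eqref{cover} and Markov's inequality, there is a codebook $\alpha$ with at most $2^{CKn}$ points such that
\[
\P\bigl(\mathcal A\cap\{\dist(X(V),\alpha)>b^{-4}\eps\}\bigr)\le C\eta.
\]
Among the balls of radius $b^{-4}\eps$ centered in $\alpha$, those with $\P_X$-mass less than $\eta/\card(\alpha)$ have total mass at most $\eta$. Hence on $\mathcal A$, except with probability $C\eta$, the point $X(V)$ lies in one of the other balls. In that case
\[
\Phi_V(2b^{-4}\eps)\le\log\bigl(\card(\alpha)/\eta\bigr)\le Cb^{-4}n,
\]
which proves \eqref{S2}.
\end{proof}

\end{document}
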